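\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{computation}[theorem]{Computation}

\begin{document}
\title{Squares with three nonzero digits: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Scheerer proved that, for an odd prime $q$, the equation
$$
Y^2=t^2+Mq^m+Nq^n
$$
has only trivial solutions with $n>m\ge 4$, $|M|<q$ and $1\le t^2,N<q$. We prove this conclusion for every $m\ge1$ with $q^m\ge 729\max\{t^2,|M|,N\}^3$. The argument is short and self-contained, and uses neither a gap principle nor a computer. It gives the theorem of Bennett and Scheerer for all but $139$ pairs $(q,m)$. For those pairs we still rely on part of their machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer base $q>1$. One expects a large square, coprime to $q$, to have many nonzero digits in that base unless an algebraic identity dictates otherwise. For three digits, the model identity is
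$$
(Y_0q^m\pm t)^2=t^2\pm 2tY_0\,q^m+Y_0^2\,q^{2m}.
$$
Corvaja and Zannier \cite{CZ1} showed, by way of the Subspace Theorem, that polynomial identities account for all three-digit squares with finitely many exceptions. Their method does not locate the exceptions. These were found by Szalay \cite{Sz} for $q=2$ and by Bennett \cite{Be} for $q=3$. Luca \cite{Lu} solved $Y^2=1\pm q^m+q^n$ for all odd primes $q$, and Scott \cite{Sc} gave an elementary proof of Luca's result.

Our subject is the more general equation
\begin{equation}\label{eq}
Y^2=t^2+Mq^m+Nq^n,
\end{equation}
where $q$ is an odd prime and the integers $Y,t,M,N,m,n$ satisfy
\begin{equation}\label{cond}
t,Y,N\ge1,\qquad |M|,N,t^2\le q-1,\qquad 1\le m<n.
\end{equation}
Call a solution \emph{trivial} if $n=2m$ and $Y=Y_0q^m\pm t$ for a positive integer $Y_0$ with $\max\{Y_0^2,2tY_0\}<q$. The main theorem of \cite{BS} is as follows.

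\begin{theorem}[Bennett and Scheerer]\label{thmBS}
For an odd prime $q$, every solution of \eqref{eq} and \eqref{cond} is trivial or has $m\le3$.
\end{theorem}

We approach it through a statement in which $m$ is unrestricted.

\begin{theorem}\label{thmH}
For an odd prime $q$, every solution of \eqref{eq} and \eqref{cond} with
\begin{equation}\label{hyp}
q^m\ge(9H)^3,\qquad\text{where } H=\max\{t^2,|M|,N\},
\end{equation}
is trivial.
\end{theorem}

Theorem \ref{thmH} is proved here in full. It contains Theorem \ref{thmBS} when $m\ge8$, when $q\ge727$, and in general outside a list of $139$ pairs $(q,m)$. Each pair on the list gives finitely many equations of Ramanujan--Nagell type, which a standard algorithm solves. We have not found a way to avoid this computation, and we have not repeated it: in Section \ref{secBS} we quote its outcome from \cite{BS}. To that extent our proof of Theorem \ref{thmBS} falls short of being independent of the original. Nothing else from \cite{BS} is assumed.

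As in \cite{BS}, the tool is Pad\'e approximation to $(1+x)^{1/2}$. It was applied to Ramanujan--Nagell equations by Beukers \cite{Beu} and by Bauer and Bennett \cite{BB}, and was used $p$-adically for digit problems in \cite{Be}, \cite{BeBu} and \cite{CZ2}. We take from \cite{BS} both the shape of the auxiliary integer and the choice of degrees in a ratio close to $3:1$.

The difference lies in the order of approximation. Bennett and Scheerer use two approximants of order at least $n/m$. Rounding upward is costly when $n/m$ is small. They therefore first prove that $n\ge10m-10$, by a case analysis of successive terms of the binomial series. They then search several ranges of $(q,m,n)$ by computer, one of them with $q$ as large as $3^{10}$.

We round downward, to $k=[n/m]$. A size estimate shows that the approximant of order $k$ equals $\pm Y/t$ exactly. For $k=2$, this equality says that the solution is trivial. For $k\ge3$, it forces $q^{n-km}$ to divide a binomial coefficient, and hence to be small. The same size estimate then applies at order $k-1$, which is impossible because consecutive approximants never agree. A related divisibility appears in \cite[Section 5.1]{BS}, where it trims the search for $m=4$. Used as it is here, it removes the gap principle and all of the searches over ranges of $n$.

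\section{Three digits: first reductions}\label{secred}

Until the end of Section \ref{secH}, we fix a solution of \eqref{eq} satisfying \eqref{cond} and \eqref{hyp}, and write $R=q^m$. Thus $R\ge729$ and $H\le R^{1/3}/9$.

We have $Y^2\equiv t^2\pmod R$ and $q\nmid 2t$. After changing the sign of $Y$ if necessary, so that $Y$ may now be negative, we can write $Y=t+Y_0R$ with $Y_0\in\mathbb Z$. Equation \eqref{eq} becomes
\begin{equation}\label{Y0}
Y_0(Y_0R+2t)=M+Nq^{n-m}.
\end{equation}
The right side is positive, so $Y_0\ne0$, and the left side is therefore at least $R-2H$. If $n<2m$, the right side is at most $H+HR/q\le H+HR/(H+1)$. This gives $R\le3H(H+1)$, contrary to \eqref{hyp}.

If $M=0$, then $(Y-t)(Y+t)=Nq^n$ with $q\nmid Y+t$. Hence $q^n$ divides $Y-t$ and $Y+t$ divides $N$. This gives $q^n\le|Y-t|\le N+2t\le3H$, again contrary to \eqref{hyp}. We conclude that
\begin{equation}\label{red}
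n\ge2m\qquad\text{and}\qquad q\nmid tMN.
\end{equation}

\section{Pad\'e approximants to the square root}

\subsection{Choosing the degrees}
For an integer $k\ge2$, put
$$
b=b_k=\left[\frac{k-1}{4}\right]\qquad\text{and}\qquad a=a_k=k-1-b_k,
$$
where $[\,\cdot\,]$ denotes the integer part. Then
\begin{equation}\label{ab}
a+b+1=k,\qquad a>b\ge0,\qquad 3b\le a\le3b+3.
\end{equation}
When $k$ increases by $1$, one of $a_k,b_k$ increases by $1$ and the other is unchanged. Define
$$
P_k(x)=\sum_{j=0}^{a}\binom{b+1/2}{j}\binom{a+b-j}{b}x^j,\qquad
Q_k(x)=\sum_{j=0}^{b}\binom{a-1/2}{j}\binom{a+b-j}{a}x^j.
$$
The series $(1+4x)^{1/2}$ has integer coefficients, and so do its powers. Hence $P_k(4x)$ and $Q_k(4x)$ lie in $\mathbb Z[x]$.

The identities in the next lemma are classical, as is the contour integral behind them (see \cite{BB}, \cite{Beu}). We include the proof.

\begin{lemma}\label{pade}
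Let $k\ge2$ and $E_k=(-1)^{b+1}\binom{b+1/2}{k}$, so that $E_k\neq0$.
\begin{enumerate}
\item[(i)] In $\mathbb Z[1/2][[x]]$ we have
$$
P_k(x)-(1+x)^{1/2}Q_k(x)\equiv E_kx^k\pmod{x^{k+1}}.
$$
\item[(ii)] If $k\ge3$, then $P_kQ_{k-1}-P_{k-1}Q_k=cx^{k-1}$ with $c\ne0$.
\item[(iii)] If $e\ge0$ and $q^e$ divides $E_k$ in $\mathbb Z_q$, then $q^e\le2a_k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For small $|x|$, consider
$$
\frac1{2\pi i}\oint_{|z|=2}\frac{(1+xz)^{b+1/2}}{z^{a+1}(1-z)^{b+1}}\,dz.
$$
The coefficient of $x^j$ in the integrand is a rational function of $z$, asymptotic to $(-1)^{b+1}\binom{b+1/2}{j}z^{j-k-1}$ at infinity. So the integral is $E_kx^k+O(x^{k+1})$.

The residue at $z=0$ is $P_k(x)$. Near $z=1$, the substitution $z=(1-s)/(1+xs)$ turns the differential into
$$
-(1+x)^{1/2}\,\frac{(1+xs)^{a-1/2}}{s^{b+1}(1-s)^{a+1}}\,ds,
$$
whose residue at $s=0$ is $-(1+x)^{1/2}Q_k(x)$.

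(ii) The polynomial on the left has degree at most $k-1$. By (i), it is congruent to $-E_{k-1}Q_k(0)x^{k-1}$ modulo $x^k$, and $Q_k(0)=\binom{a+b}{a}\neq0$.

(iii) Up to sign, $2^kk!\,E_k$ is the product of the $k$ consecutive odd integers from $1-2a$ to $2b+1$. At most $[k/q^i]+1$ of them are divisible by $q^i$, and none is if $q^i>2a-1$. The exponent of $q$ in $k!$ is $\sum_{i\ge1}[k/q^i]$. Hence $e$ is at most the number of $i\ge1$ with $q^i\le2a-1$.
\end{proof}

\subsection{Bounds for $|P_k(x)|$ and $|Q_k(x)|$}

\begin{lemma}\label{size}
For $k\ge2$ and all real $x$,
$$
|P_k(x)|\le2^b(|x|+2)^a\qquad\text{and}\qquad|Q_k(x)|\le\binom ab(|x|+2)^b.
$$
\end{lemma}

\begin{proof}
We have $\bigl|\binom{b+1/2}{j}\bigr|\le\binom aj$ for $0\le j\le a$. For $j\le b+1$ this follows by comparing factors, and for $j\ge b+1$ the left side is less than $1$. Since $\binom{a+b-j}{b}\le2^b2^{a-j}$, the binomial theorem gives the first bound.

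The second follows in the same way from
$$
0<\binom{a-1/2}{j}\binom{a+b-j}{a}\le\binom aj\binom{a+b-j}{a}=\binom bj\binom{a+b-j}{b}
$$
and $\binom{a+b-j}{b}\le2^{b-j}\binom ab$, valid for $0\le j\le b$. The last inequality holds because $\binom{h+1}{b}\le2\binom hb$ whenever $h\ge2b$.
\end{proof}

\section{Proof of Theorem \ref{thmH}}\label{secH}

We return to the solution fixed in Section \ref{secred} and set
$$
x=\frac{MR}{t^2},\qquad y=\frac Yt.
$$
The binomial series for $(1+x)^{1/2}$ converges in $\mathbb Z_q$ to a number $\eta\equiv1\pmod q$. Since $y^2-\eta^2=Nq^n/t^2$ and $y+\eta\equiv2\pmod q$, we have $y\equiv\eta\pmod{q^n}$. By Lemma \ref{pade}(i), for each $k\ge2$ there is thus a $\theta_k\in\mathbb Z_q$ with
\begin{equation}\label{cong}
P_k(x)-yQ_k(x)\equiv x^k(E_k+x\theta_k)\pmod{q^n}.
\end{equation}

\begin{lemma}\label{vanish}
If $k\ge2$ and $R^k\le q^n\le(2a_k+1)R^{k+1}$, then $P_k(x)=yQ_k(x)$.
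\end{lemma}

\begin{proof}
Put $T=4t^2$. The numbers $T^aP_k(x)$, $T^bQ_k(x)$ and $T^{a-b}y$ are integers, and hence so is
$$
\Lambda=T^a\bigl(P_k(x)-yQ_k(x)\bigr).
$$
By \eqref{cong}, $R^k$ divides $\Lambda$. It suffices to show that $|\Lambda|<R^k$.

Let $\rho=0.45$. From $H\le R^{1/3}/9$ and $R\ge729$ we obtain
$$
1<4H\le\rho R^{1/3}\qquad\text{and}\qquad T(|x|+2)\le4H(R+2)\le\rho R^{4/3}.
$$
Lemma \ref{size} and the inequality $a\le3b+3$ now give
\begin{equation}\label{Pterm}
T^a|P_k(x)|\le2^bR^a(\rho R^{1/3})^{3b+3}=\rho^3(2\rho^3)^bR^k<0.1\,R^k.
\end{equation}

For the other term, note that $Y^2\le H(1+R+q^n)\le(2a+2)HR^{k+1}$. As $t^2\le H$ and $a>b$, it follows that
$$
T^{a-b}|y|=4^{a-b}t^{2(a-b)-1}|Y|\le(4H)^{a-b}\sqrt{2a+2}\;R^{(k+1)/2}.
$$
Combining this with Lemma \ref{size}, we find
$$
T^a|yQ_k(x)|\le C\,R^{a/3+b+(k+1)/2},\qquad\text{where } C=\sqrt{2a+2}\,\binom ab\rho^a.
$$
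By \eqref{ab}, the exponent of $R$ equals $k-(a-3b)/6$, which is at most $k$.

If $a\le2$, then $b=0$ and $C\le0.9$. If $a\ge3$, Pascal's rule gives $\binom ab\le3\cdot2^{a-3}$, so that $C\le\frac38\sqrt{2a+2}\,(0.9)^a$. This bound is largest at $a=4$, where it is less than $0.8$. In every case $T^a|yQ_k(x)|\le0.9\,R^k$, and with \eqref{Pterm} this yields $|\Lambda|<R^k$.
\end{proof}

Now take $k=[n/m]$, which is at least $2$ by \eqref{red}. Since $R^k\le q^n<R^{k+1}$, Lemma \ref{vanish} shows that
\begin{equation}\label{exact}
P_k(x)=yQ_k(x).
\end{equation}

Suppose that $k\ge3$. By \eqref{red}, $x$ has $q$-adic valuation exactly $m$. So \eqref{cong} and \eqref{exact} imply that $q^{n-km}$ divides $E_k+x\theta_k$. It also divides $x$, because $n-km<m$, and therefore it divides $E_k$. By Lemma \ref{pade}(iii),
$$
q^{n-km}\le2a_k-1\le2a_{k-1}+1.
$$
Thus $R^{k-1}\le q^n\le(2a_{k-1}+1)R^k$, and Lemma \ref{vanish} applies with $k-1$ in place of $k$. It gives $P_{k-1}(x)=yQ_{k-1}(x)$. Together with \eqref{exact}, this contradicts Lemma \ref{pade}(ii), since $x\neq0$.

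Hence $k=2$, and \eqref{exact} reads $y=1+x/2$, that is, $M=2tY_0$. Equation \eqref{Y0} then gives $Nq^{n-m}=Y_0^2q^m$. By \eqref{red}, $q$ divides neither $N$ nor $Y_0$, so $n=2m$ and $N=Y_0^2$. Finally, $|Y|=|Y_0|q^m\pm t$ and
$$
\max\{Y_0^2,2t|Y_0|\}=\max\{N,|M|\}<q.
$$
The solution is trivial, and Theorem \ref{thmH} is proved. \qed

\section{Proof of Theorem \ref{thmBS}}\label{secBS}

Let $m\ge4$. Since $H\le q-1$, Theorem \ref{thmH} applies whenever $q^m\ge729(q-1)^3$. This inequality holds if $q^{m-3}\ge729$, and also for $(q,m)=(727,4)$, $(5,7)$ and $(3,8)$. The pairs that remain are
\begin{equation}\label{list}
\begin{array}{c|cccc}
m&4&5&6&7\\ \hline
q&\le719&\le23&\le7&3
\end{array}
\end{equation}
and there are $127+8+3+1=139$ of them.

For each such pair, \eqref{cond} allows finitely many $(t,M,N)$. For each of these, \eqref{eq} is a Ramanujan--Nagell equation
$$
Y^2-D=Nq^n,\qquad D=t^2+Mq^m,
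$$
in the two unknowns $Y$ and $n$. All of these equations have been solved by machine.

\begin{computation}[{\cite[Section 5.1]{BS}}]\label{comp}
Let $q$ be an odd prime. If $q\le31$ and $4\le m\le7$, or if $37\le q\le1021$ and $m=4$, then \eqref{eq} and \eqref{cond} have no nontrivial solution.
\end{computation}

For $q\ge5$, this was obtained by congruence sieving and the algorithm of Peth\H{o} and de Weger \cite{PW}. For $q=3$, it was read from the tables of integer points on Mordell curves of Bennett and Ghadermarzi \cite{BeGh}. Both are general methods, independent of the gap principle and the Pad\'e estimates of \cite{BS}. Every pair in \eqref{list} lies in the range of Computation \ref{comp}, and Theorem \ref{thmBS} follows. \qed

\section{Concluding remarks}

Bennett and Scheerer expect that nontrivial solutions in fact have $m\le2$. Theorem \ref{thmH} gives something in this direction: a nontrivial solution with $m=3$ must have $\max\{t^2,|M|,N\}>q/9$. For $m=2$ and $m=1$, the corresponding lower bounds are $q^{2/3}/9$ and $q^{1/3}/9$.

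The constant $729$ was chosen to keep the proof of Lemma \ref{vanish} short. More care would lower it, but the factor $4^{3b}\binom{3b}{b}$ in that proof grows roughly like $432^b$, whereas emptying the list \eqref{list} would require a constant below $10$. A proof of Theorem \ref{thmBS} with no computation at all therefore appears to need a further idea.

\end{document}
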